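\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sL{{\mathcal L}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sS{{\mathcal S}}
\newcommand\sZ{{\mathcal Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\um{{\underline m}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

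\begin{document}

\title{Generic ampleness on intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peternell proved that the cotangent bundle of a projective manifold of general type is ample on a general complete intersection curve of sufficiently high degree. We prove that hypersurfaces of degree two already suffice, in every dimension and for every projective embedding, and that hyperplanes do not. Degree two also suffices in Miyaoka's theorem on non-uniruled varieties. The main tool is a restriction theorem for semi-stable sheaves whose bound involves only the rank and the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq 2$, and let $H_1,\ldots,H_{n-1}$ be ample line bundles. Consider a general complete intersection curve
$$C=D_1\cap\ldots\cap D_{n-1},\qquad D_i\in|m_iH_i|,\qquad m_i\gg0.$$
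Miyaoka \cite{Mi87} proved that $\Omega^1_X|C$ is nef unless $X$ is uniruled. The main theorem of Peternell's paper \cite{Pe11} states that $\Omega^1_X|C$ is ample when $X$ is of general type. One says that $\Omega^1_X$ is \emph{generically nef}, respectively \emph{generically ample}.

Neither theorem tells us which curves have this property. Both are statements on the slopes of the quotients of $\Omega^1_X$, as is the extension of Miyaoka's theorem to movable classes by Campana and P\u aun \cite{CP19}. To pass from slopes to curves one needs the restriction theorem of Mehta and Ramanathan \cite{MR82}, which gives no bound for the $m_i$. The effective restriction theorems of Bogomolov \cite{Bo95} and Langer \cite{La04} give bounds in terms of discriminants. Flenner's theorem \cite{Fl84}, \cite[7.1.1]{HL10} applies to a semi-stable sheaf of rank $r$ and to $c$ general members of $|mH|$, with $H$ very ample, provided that
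\begin{equation}\label{flenner}
\frac1m\left(\binom{m+n}{n}-cm-1\right)>H^n\cdot\max\left\{\frac{r^2-1}{4},1\right\}.
\end{equation}
So the degrees obtained in this way are unbounded as $(X,H)$ varies. Maruyama \cite{Ma80} has a restriction theorem for hyperplane sections which is independent of $(X,H)$, but it requires $r<n$.

\vskip .2cm
Our main result determines the optimal degrees (Theorem \ref{main} and Corollary \ref{optimal}).

\begin{quote}\it
Let $X$ be of general type and $f:X\to\bP^N$ a finite morphism, for instance an embedding. Let $C\subset X$ be cut out by general hypersurfaces of degrees $m_1,\ldots,m_{n-1}$. If all $m_i\geq2$, then $\Omega^1_X|C$ is ample. For every choice of degrees in which some $m_i$ equals $1$, this fails for some embedded manifold of general type.
\end{quote}

\noindent
Likewise, Miyaoka's theorem holds as soon as all $m_i\geq 2$. For $n-1$ different ample and globally generated line bundles $H_i$, we prove both theorems for $m_i>n^2/4$. This bound is again independent of $X$ and of the $H_i$, but we do not know whether it is optimal for $n\geq3$.

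These results follow from a general restriction theorem (Theorem \ref{restriction} and Remark \ref{higher}), in which (\ref{flenner}) is replaced by
$$\binom{m+n-1}{n-1}-c>\frac{r^2}{4}.$$
The degree $H^n$ no longer appears, and for $r=n$ and $c=n-1$ the condition holds with $m=2$.

The proof starts with the method of Grauert and M\"ulich, in the form of \cite{FHS80}, \cite{Ma81} and \cite{Fl84}. If a semi-stable sheaf becomes unstable on the general curve, then a syzygy bundle has a quotient of small rank and negative degree on that curve. Flenner excludes this by a slope estimate and the divisibility of degrees in the universal family, and it is here that $H^n$ enters. Our new step is to write $X$ as a finite cover of $\bP^n$ and to rescale $\bP^n$ around a general point. In the limit the cover breaks up into copies of $\bP^n$, and one of them inherits a negative quotient of the same rank. On $\bP^n$ the rank can be estimated by counting sections.

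\vskip .2cm
Section 2 contains this degeneration argument, and Section 3 the restriction theorem. The cotangent bundle is treated in Section 4, together with the examples in degree one. The final section gives the consequences for manifolds with nef anticanonical bundle.

\section{The universal curve}

Throughout, $X$ is a normal complex projective variety of dimension $n\geq2$, and $\um=(m_1,\ldots,m_{n-1})$ is a tuple of positive integers.

\begin{definition}
\begin{enumerate}
\item Let $f:X\to\bP^N$ be finite. A \emph{curve of type} $(f,\um)$ is a curve of the form $f^{-1}(\sigma_1=\ldots=\sigma_{n-1}=0)$, where $\sigma_i$ is a form of degree $m_i$.
\item If $m=\min m_i$, and if $c$ is the number of indices with $m_i=m$, we put
$$b(\um)=\binom{m+n-1}{n-1}-c.$$
\end{enumerate}
\end{definition}

By Bertini's theorem, a general curve of type $(f,\um)$ is smooth and connected, and it avoids any given closed subset of codimension $2$.

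The number $b(\um)$ arises as follows. Let $C\subset\bP^n$ be a smooth complete intersection of degrees $\um$, and put $b_k=h^0(\sO_C(k))-h^0(\sO_C(k-1))$. Since $C$ is projectively normal,
$$\sum_k b_kt^k=\frac{\prod_i(1-t^{m_i})}{(1-t)^n}=\frac{\prod_i(1+t+\ldots+t^{m_i-1})}{1-t}.$$
Hence the sequence $(b_k)$ is non-decreasing, and $b_m=b(\um)$. In particular
\begin{equation}\label{bbound}
b(\um)\geq b_2\geq\binom{n+1}{2}-(n-1)>\frac{n^2}{4}\qquad\text{if all } m_i\geq2.
\end{equation}

For the rest of this section we fix a finite morphism $\pi:X\to\bP^n$ of degree $d$. Set
$$V_i=H^0(\bP^n,\sO(m_i)),\qquad M_i=\ker\big(V_i\otimes\sO_{\bP^n}\to\sO(m_i)\big),\qquad B=V_1\times\ldots\times V_{n-1}.$$
The \emph{universal curve} is
$$Z_X=\{(x,\sigma)\in X\times B\ :\ \sigma(\pi(x))=0\},$$
with projections $p:Z_X\to X$ and $q:Z_X\to B$. It is the total space of the vector bundle $\bigoplus\pi^*M_i$ over $X$. Thus $Z_X$ is a normal variety of dimension $\dim B+1$, and
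\begin{equation}\label{reltan}
T_{Z_X/X}=\bigoplus_i p^*\pi^*M_i.
\end{equation}
If $\pi$ is the identity of $\bP^n$, we write $Z$ for $Z_X$. The zero set of $\sigma\in B$ in $\bP^n$ is denoted by $C_\sigma$, so that $q^{-1}(\sigma)=\pi^{-1}(C_\sigma)$.

Fix an index $i$ and an integer $\rho\geq1$. Let $G\to\bP^n$ be the Grassmann bundle of quotients of rank $\rho$ of $M_i$. The determinant $\sL$ of the universal quotient is ample on the fibers of $G\to\bP^n$.

\begin{definition}
A \emph{generic quotient of $M_i$ over $X$} of rank $\rho$ is a rational map $s:Z_X\dashrightarrow G$ over $\bP^n$. Its \emph{degree} $\deg s$ is the degree of $s^*\sL$ on a general fiber of $q$.
\end{definition}

The indeterminacy locus of $s$ has codimension at least $2$, hence it misses the general fiber of $q$. So a generic quotient assigns to the general curve $C$ of type $(\pi,\um)$ a quotient bundle of $\pi^*M_i|C$. It is essential that this quotient depends rationally on $\sigma$, with no base change. We want to bound the rank of the generic quotients of negative degree. The following estimate is standard.

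\begin{lemma}\label{count}
Let $K$ be a subbundle of a trivial bundle on a smooth connected projective curve $C$. Then
$$\rk K\leq h^0(K)+h^0(\det K^*)-1.$$
\end{lemma}

\begin{proof}
Put $k=\rk K$. The bundle $K^*$ is globally generated. As $C$ is a curve, it is generated by a general $(k+1)$-tuple of sections. The kernel of the resulting map $\sO_C^{k+1}\to K^*$ is $\det K$. Dualizing, we get an exact sequence
$$0\to K\to\sO_C^{k+1}\to\det K^*\to0,$$
and it remains to take global sections.
\end{proof}

\begin{proposition}\label{projspace}
A generic quotient of $M_i$ over $\bP^n$ of negative degree has rank at least $b(\um)$.
\end{proposition}

\begin{proof}
Let $s$ be such a quotient, of rank $\rho$. The line bundle $s^*\sL$ extends to the manifold $Z$. Since $Z$ is a vector bundle over $\bP^n$, the extension is $p^*\sO(-k)$ for some integer $k$, and $k\geq1$ because $\deg s<0$. On a general curve $C=C_\sigma$ we therefore have an exact sequence of vector bundles
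$$0\to K\to M_i|C\to N\to0,\qquad \det N=\sO_C(-k),\qquad \det K^*=\sO_C(m_i-k).$$
Let $I\subset V_i$ be the space of forms vanishing on $C$. Then $H^0(K)\subset H^0(M_i|C)=I$, and Lemma \ref{count} gives
$$\rk K\leq\dim I+h^0(\sO_C(m_i-1))-1.$$
By projective normality, $\dim V_i-\dim I=h^0(\sO_C(m_i))$. Hence
$$\rho=\dim V_i-1-\rk K\geq h^0(\sO_C(m_i))-h^0(\sO_C(m_i-1))=b_{m_i}\geq b(\um).\qedhere$$
\end{proof}

This argument depends on the Picard group of $\bP^n$ and cannot be repeated on $X$. Instead, we transport the quotient to $\bP^n$, using the deformation to the normal cone of a general fiber of $\pi$.

\begin{proposition}\label{rescale}
Let $s$ be a generic quotient of $M_i$ over $X$. Then there are generic quotients $s_1,\ldots,s_d$ of $M_i$ over $\bP^n$, of the same rank as $s$, such that
$$\deg s_1+\ldots+\deg s_d\leq\deg s.$$
\end{proposition}

\begin{proof}
Choose affine coordinates $\bC^n\subset\bP^n$ such that $\pi$ is \'etale over the origin, and let $x_1,\ldots,x_d$ be the points over the origin. For $t\in\bC^*$ the matrix $\lambda_t={\rm diag}(1,t,\ldots,t)$ acts on $\bP^n$, extending $z\mapsto tz$. It acts on the $V_j$, hence on $B$, by $\lambda_t\sigma=\sigma\circ\lambda_t^{-1}$, so that $C_{\lambda_t\sigma}=\lambda_t(C_\sigma)$. The bundle $M_i$ is equivariant. Therefore $\lambda_t$ acts on $G$, and $\lambda_t^*\sL\simeq\sL$.

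\vskip .2cm\noindent
\emph{Construction of the $s_a$.} Let $Z'\subset Z$ be the part over $\bC^n$, and consider the fiber product
$$\sZ=\{(x,z,\sigma,t)\in X\times Z'\times\bC\ :\ \pi(x)=tz\}.$$
The finite map $\sZ\to Z'\times\bC$ is a base change of $\pi$, and it is \'etale over a neighborhood of $Z'\times\{0\}$. Hence $\sZ$ is smooth along $\{t=0\}$, and this divisor is the disjoint union of the $d$ reduced components
$$\sZ_a=\{x_a\}\times Z'\times\{0\}.$$
The map $(x,z,\sigma,t)\mapsto(x,\lambda_t\sigma,t)$ identifies the part $\{t\neq0\}$ with a dense open subset of $Z_X\times\bC^*$. So $\sZ$ is an irreducible normal variety, and
$$\tilde s(x,z,\sigma,t)=\lambda_t^{-1}\big(s(x,\lambda_t\sigma)\big)$$
defines a rational map $\tilde s:\sZ\dashrightarrow G$. Note that $\tilde s(x,z,\sigma,t)$ lies over $z$. Since $G$ is projective, $\tilde s$ is defined at the general point of each divisor $\sZ_a\simeq Z'$. Its restriction to $\sZ_a$ is a rational map $s_a:Z\dashrightarrow G$ over $\bP^n$.

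\vskip .2cm\noindent
\emph{Comparison of the degrees.} Let $B^\circ\subset B$ be a dense open set over which $q:Z_X\to B$ is smooth with connected fibers and $s$ is a morphism. We choose $\sigma\in B^\circ$ so general that
\begin{itemize}
\item $C_\sigma$ is smooth and meets $\bC^n$;
\item each $s_a$ is defined along $C_\sigma$, and $s_a^*\sL$ has degree $\deg s_a$ there;
\item $\tilde s$ is defined at the general point of the copy of $C_\sigma\cap\bC^n$ in each $\sZ_a$.
\end{itemize}
The set $T=\{0\}\cup\{t\in\bC^*:\lambda_t\sigma\in B^\circ\}$ is cofinite in $\bC$. Let $\Sigma\subset\sZ$ be the surface obtained by fixing $\sigma$ and requiring $t\in T$. It is smooth over $T$. Its fiber over $t\neq0$ is a dense open subset of the connected curve $\pi^{-1}(C_{\lambda_t\sigma})$, and its fiber over $0$ consists of $d$ copies of $C_\sigma\cap\bC^n$.

Take a smooth compactification of $\Sigma$ over $T$, and resolve the indeterminacy of $\tilde s|\Sigma$ by blowing up points. We obtain a smooth connected surface $\overline\Sigma$, projective over $T$, and a morphism $\bar s:\overline\Sigma\to G$. Let $L=\bar s^*\sL$, and let $A$ be the pull-back of $\sO(1)$ under $\overline\Sigma\to G\to\bP^n$. A general fiber $F_t$ of $\overline\Sigma\to T$ is isomorphic to $\pi^{-1}(C_{\lambda_t\sigma})$, and on it $\bar s=\lambda_t^{-1}\circ s$. Hence
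$$L\cdot F_t=\deg s,\qquad A\cdot F_t=d\deg C_\sigma.$$
The special fiber has the form
$$F_0=C_1+\ldots+C_d+R,$$
where $R$ is an effective divisor, $C_a\simeq C_\sigma$, and $\bar s|C_a=s_a|C_\sigma$. Since $A\cdot C_a=\deg C_\sigma$ and $A\cdot F_0=A\cdot F_t$, we have $A\cdot R=0$. So every component of $R$ is mapped into a fiber of $G\to\bP^n$, and therefore $L\cdot R\geq0$. We conclude that
$$\deg s=L\cdot F_0\geq\sum_aL\cdot C_a=\sum_a\deg s_a.\qedhere$$
\end{proof}

If $\deg s<0$, then one of the $s_a$ has negative degree. Together with Proposition \ref{projspace}, this proves

\begin{theorem}\label{rankbound}
A generic quotient of $M_i$ over $X$ of negative degree has rank at least $b(\um)$.
\end{theorem}

\section{Restrictions of vector bundles}

Let $h=(H_1,\ldots,H_{n-1})$ be a tuple of ample line bundles. The slope of a non-zero torsion free sheaf $\sE$ is
$$\mu_h(\sE)=\frac{c_1(\sE)\cdot H_1\cdot\ldots\cdot H_{n-1}}{\rk\sE}.$$
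The extreme slopes of its Harder--Narasimhan filtration are denoted by $\mu_{\max}$ and $\mu_{\min}$. If all $H_i$ equal $H$, we write $H$ instead of $h$. We use the terminology of \cite[Definition 3.1]{Pe11}.

\begin{definition}
The sheaf $\sE$ is \emph{$h$-generically ample} (\emph{nef}) if it is ample (nef) on a general complete intersection of members of the $|m_iH_i|$ for $m_i\gg0$. It is \emph{generically ample} (\emph{nef}) if this holds for all $h$.
\end{definition}

By restricting quotients to these curves, one sees that $\mu_{\min}(\sE)>0$, respectively $\mu_{\min}(\sE)\geq0$.

\begin{remark}\label{facts}
We recall four classical facts.
\begin{enumerate}
\item A bundle on a smooth projective curve is ample if and only if $\mu_{\min}>0$, and nef if and only if $\mu_{\min}\geq0$ \cite{Ha71}.
\item Tensor products of semi-stable bundles on a curve are semi-stable \cite[3.1.4]{HL10}.
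\item For a bundle on a smooth family of projective curves, semi-stability is an open condition on the base. Over a dense open subset of an integral base, the Harder--Narasimhan filtrations on the fibers come from a filtration by subbundles \cite[2.3.1, 2.3.2]{HL10}.
\item If $X$ is smooth and $\sE$ is $h$-semi-stable, then $\sE$ is semi-stable on a general complete intersection of members of the $|k_iH_i|$, for suitable large $k_i$ \cite{MR82}, \cite[Section 5]{La04}.
\end{enumerate}
The converse of (4) is immediate, for any base point free systems in the $|k_iH_i|$: a destabilizing subsheaf still destabilizes on the general curve.
\end{remark}

\begin{theorem}\label{restriction}
Let $X$ be a normal projective variety of dimension $n\geq2$, let $f:X\to\bP^N$ be finite, and put $H=f^*\sO(1)$. Let $\sE$ be an $H$-semi-stable torsion free sheaf of rank $r$. If
$$b(\um)>\frac{r^2}{4},$$
then $\sE$ is semi-stable on the general curve of type $(f,\um)$. The same holds for a general complete intersection of members of the complete systems $|m_iH|$.
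\end{theorem}

\begin{proof}
Let $X^\circ$ be the open set where $X$ is smooth and $\sE$ is locally free. Its complement has codimension at least $2$. Composing $f$ with a general linear projection, we get a finite map $\pi:X\to\bP^n$. The general curve of type $(\pi,\um)$ is smooth, lies in $X^\circ$, and belongs to both families in the statement. By openness of semi-stability, it suffices to treat these curves.

Suppose that $\sE$ is not semi-stable on the general curve of type $(\pi,\um)$. Choose a dense open set $B^\circ\subset B$ such that $Z^\circ=q^{-1}(B^\circ)\subset Z_X$ is a smooth family of connected curves in $X^\circ$. After shrinking $B^\circ$, there is an exact sequence of non-zero vector bundles
$$0\to\sS\to p^*\sE\to\sQ\to0$$
on $Z^\circ$, where $\sS$ restricts to the maximal destabilizing subbundle on each fiber $C$ of $q$. It defines a morphism $g$ over $X^\circ$ from $Z^\circ$ to a Grassmann bundle of $\sE|X^\circ$. By (\ref{reltan}), the relative differential of $g$ is a map
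$$dg:\bigoplus_ip^*\pi^*M_i\to\sS^*\otimes\sQ.$$

We claim that $dg\neq0$. Otherwise $g$ is constant on the fibers of $p|Z^\circ$, which are Zariski open subsets of vector spaces. Choose a rational section $\tau$ of the vector bundle $p$ whose image meets $Z^\circ$. Then $g=(g\circ\tau)\circ p$ as rational maps. The rational section $g\circ\tau$ of the Grassmann bundle defines a saturated subsheaf $\sF\subset\sE$, which is a subbundle outside codimension $2$. On a general fiber $C$, the subbundles $\sF|C$ and $\sS|C$ agree generically, hence everywhere. So $\mu_H(\sF)>\mu_H(\sE)$, contrary to the semi-stability of $\sE$.

Choose $i$ such that $\sN=dg(p^*\pi^*M_i)$ is non-zero. By generic flatness we may shrink $B^\circ$ so that $\sN$ and $(\sS^*\otimes\sQ)/\sN$ are flat over $B^\circ$. Then $\sN|C$ is a subsheaf of $(\sS^*\otimes\sQ)|C$ for each fiber $C$, and $\sN$ is locally free. Thus $\sN$ defines a generic quotient of $M_i$ over $X$. Its degree is negative, since Remark \ref{facts}(2) gives
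$$\mu_{\max}\big((\sS^*\otimes\sQ)|C\big)=\mu_{\max}(\sQ|C)-\mu(\sS|C)<0.$$
Now Theorem \ref{rankbound} yields
$$b(\um)\leq\rk\sN\leq\rk\sS\cdot\rk\sQ\leq\frac{r^2}{4},$$
a contradiction.
\end{proof}

\begin{remark}\label{higher}
Let $Y\subset X$ be cut out by $c$ general hypersurfaces of degree $m$, where $1\leq c\leq n-1$. Then $\sE|Y$ is $H$-semi-stable if $\binom{m+n-1}{n-1}-c>r^2/4$. Indeed, take the remaining degrees equal to $m+1$. By the theorem, $\sE$ is semi-stable on the general curve cut out on $Y$ by hypersurfaces of this degree.
\end{remark}

On a surface we have $b(m)=m$. This case allows us to treat different polarizations.

\begin{corollary}\label{mixed}
Let $X$ be smooth, and let $h=(H_1,\ldots,H_{n-1})$ with $H_i$ ample and globally generated. Let $\sE$ be an $h$-semi-stable torsion free sheaf of rank $r$. If all $m_i>r^2/4$, then $\sE$ is semi-stable on a general complete intersection of members of the $|m_iH_i|$.
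\end{corollary}

\begin{proof}
Call $(k_1,\ldots,k_{n-1})$ good if $\sE$ is semi-stable on a general complete intersection of members of the $|k_iH_i|$. A good tuple exists by Remark \ref{facts}(4). It suffices to show that it remains good when one entry $k_i$ is replaced by $m_i$.

Let $S$ be the intersection of general members of the $|k_jH_j|$ with $j\neq i$. This is a smooth connected surface, and $\sE$ is locally free at all but finitely many of its points. The sheaf $(\sE|S)/{\rm torsion}$ is $H_i$-semi-stable, because it is semi-stable on the general curve cut out by $|k_iH_i|$. Apply Theorem \ref{restriction} to the finite map given on $S$ by $H^0(X,H_i)$. We obtain $D\in|m_iH_i|$ such that $S\cap D$ is a smooth curve along which $\sE$ is locally free and on which $\sE$ is semi-stable. By openness, the new tuple is good.
\end{proof}

For sheaves of rank at most $n$ we can summarize these results as follows.

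\begin{corollary}\label{rankn}
Let $\sE$ be a non-zero torsion free sheaf of rank at most $n$ on $X$. Suppose that one of the following holds.
\begin{enumerate}
\item The map $f:X\to\bP^N$ is finite, $H=f^*\sO(1)$, $h=(H,\ldots,H)$, and all $m_i\geq2$. The curve $C$ is general of type $(f,\um)$, or a general complete intersection of members of the $|m_iH|$.
\item The variety $X$ is smooth, $h=(H_1,\ldots,H_{n-1})$ with $H_i$ ample and globally generated, and all $m_i>n^2/4$. The curve $C$ is a general complete intersection of members of the $|m_iH_i|$.
\end{enumerate}
Then the Harder--Narasimhan filtration of $\sE$ with respect to $h$ restricts to that of $\sE|C$. In particular, if $\sE$ is $h$-generically ample (nef), then $\sE|C$ is ample (nef).
\end{corollary}

\begin{proof}
The graded pieces of the filtration have rank at most $n$ and are locally free along $C$. Their restrictions are semi-stable, by Theorem \ref{restriction} and (\ref{bbound}) in the first case, and by Corollary \ref{mixed} in the second. Restriction multiplies all slopes by $m_1\cdots m_{n-1}$. This proves the first assertion, and the second follows from Remark \ref{facts}(1).
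\end{proof}

Some dependence on the rank is unavoidable in Theorem \ref{restriction}.

\begin{example}
Let $l\subset\bP^2$ be a line and $W=H^0(\sO_l(m))$. Define a vector bundle $\sE$ of rank $m+1$ by
$$0\to\sE\to W\otimes\sO_{\bP^2}\to\sO_l(m)\to0.$$
Then $c_1(\sE)=-1$ and $H^0(\sE)=0$. A reflexive subsheaf of a trivial bundle has negative degree unless it is trivial, so $\sE$ is stable. Let $C=\{\sigma=0\}$ be a general curve of degree $m$. Then $\sigma|l\in W$ vanishes on $C\cap l$, and hence defines a non-zero section of $\sE|C$. So $\sE|C$ is not semi-stable. On surfaces, the bound in Theorem \ref{restriction} is therefore optimal for $r=2$ and $r=3$, and for arbitrary $r$ one needs at least $m\geq r$.
\end{example}

\section{The cotangent bundle}

We start by recalling the theorems of Miyaoka and Peternell. On a singular variety, $\Omega^1_X$ stands for the sheaf of differentials modulo torsion.

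\begin{theorem}[{\cite{Mi87}, \cite[Theorems 4.1 and 4.11]{Pe11}}]\label{known}
If $X$ is not uniruled, then $\Omega^1_X$ is generically nef. If $X$ is of general type and smooth, or $\bQ$-factorial with terminal singularities, then $\Omega^1_X$ is generically ample.
\end{theorem}

Since $\Omega^1_X$ has rank $n$, Corollary \ref{rankn}(1) gives our main result.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety of dimension $n\geq2$, and let $f:X\to\bP^N$ be finite. Let $C$ be a general curve of type $(f,\um)$, where all $m_i\geq2$.
\begin{enumerate}
\item If $X$ is of general type and smooth, or $\bQ$-factorial with terminal singularities, then $\Omega^1_X|C$ is ample.
\item If $X$ is not uniruled, then $\Omega^1_X|C$ is nef.
\end{enumerate}
The same holds for a general complete intersection of members of the $|m_iH|$, where $H$ is any ample and globally generated line bundle.
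\end{theorem}

Corollary \ref{rankn}(2) gives in the same way

\begin{theorem}\label{mainmixed}
Let $X$ be a projective manifold, and let $H_1,\ldots,H_{n-1}$ be ample and globally generated. Let $C$ be a general complete intersection of members of the $|m_iH_i|$, where all $m_i>n^2/4$. Then $\Omega^1_X|C$ is ample if $X$ is of general type, and nef if $X$ is not uniruled.
\end{theorem}

We now show that not even one of the degrees in Theorem \ref{main} can be lowered to $1$. The examples come from classical polar divisors.

\begin{example}\label{polar}
Let $X=\{F=0\}\subset\bP^{n+1}$ be a smooth hypersurface of degree $e\geq n+3$, so that $K_X$ is ample.

\vskip .1cm\noindent
(1) The Gauss map $\gamma$, given by the partial derivatives of $F$, is finite because $\gamma^*\sO(1)=\sO_X(e-1)$. The preimage of a general hyperplane is $D=X\cap\{\partial_vF=0\}$, with $v\in\bC^{n+2}$ general. The vector $v$ is a section of $T_{\bP^{n+1}}(-1)$ whose only zero is $[v]\notin X$, and along $D$ this section is tangent to $X$. We obtain a surjection
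$$\Omega^1_X|D\to\sO_D(-1).$$
Hence $\Omega^1_X$ is not nef on any curve in $D$.

\vskip .1cm\noindent
(2) The forms $x_a\partial_bF$ define an embedding $f:X\to\bP^N$, namely the graph of $\gamma$ followed by the Segre embedding. A general hyperplane section for $f$ is $D=X\cap\{\xi(F)=0\}$, where $\xi$ is a general linear vector field. The finitely many zeros of $\xi$ on $\bP^{n+1}$ do not lie on $X$, and $\xi$ is tangent to $X$ along $D$. We obtain a surjection
$$\Omega^1_X|D\to\sO_D.$$
Hence $\Omega^1_X$ is not ample on any curve in $D$.
\end{example}

If some $m_i$ equals $1$, the general curve of type $(\gamma,\um)$ or $(f,\um)$ lies in such a divisor $D$. So we have

\begin{corollary}\label{optimal}
For $n\geq2$ and $\um=(m_1,\ldots,m_{n-1})$, the following are equivalent.
\begin{enumerate}
\item All $m_i$ are at least $2$.
\item For every embedding $f:X\to\bP^N$ of an $n$-dimensional manifold of general type, $\Omega^1_X$ is ample on the general curve of type $(f,\um)$.
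\item For every finite map $f:X\to\bP^N$ from a non-uniruled $n$-dimensional manifold, $\Omega^1_X$ is nef on the general curve of type $(f,\um)$.
\end{enumerate}
\end{corollary}

The bound is also optimal for the complete systems in the last sentence of Theorem \ref{main}.

\begin{example}\label{theta}
Let $X$ be a smooth theta divisor in a principally polarized abelian variety $A$ of dimension $n+1$. Then $K_X=\sO_X(X)$ is ample, and the exact sequence
$$0\to T_X\to H^0(T_A)\otimes\sO_X\to K_X\to0$$
shows that it is generated by the image of $H^0(T_A)$. This image must have dimension at least $n+1$. Since $h^0(K_X)=h^1(\sO_A)=n+1$, it is all of $H^0(K_X)$. Thus for every $D\in|K_X|$ some non-zero constant vector field is tangent to $X$ along $D$, and $\Omega^1_X$ is not ample on any curve in $D$.
\end{example}

In smaller Kodaira dimension, an intersection of quadrics decides whether the cotangent bundle is generically ample.

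\begin{corollary}\label{test}
Let $X$ be a non-uniruled projective manifold, and let $C$ be as in Theorem \ref{main}. Then $\Omega^1_X$ is generically ample if and only if $\Omega^1_X|C$ is ample.
\end{corollary}

\begin{proof}
One direction is Corollary \ref{rankn}. If $\Omega^1_X$ is not generically ample, then by \cite[Proposition 4.5]{Pe11} it has a non-zero torsion free quotient $Q$ with $\det Q\equiv0$. So $\Omega^1_X|C$ has a quotient of degree $0$.
\end{proof}

This criterion fails in degree one, even for complete very ample systems.

\begin{example}
Let $\beta:X\to A$ be the blow-up of a point in an abelian $n$-fold, with exceptional divisor $E$. Then
$$0\to T_X\to H^0(T_A)\otimes\sO_X\to T_E(-1)\to0$$
is exact, and $H^0(T_X)=0$. Hence all non-zero subsheaves of $T_X$ have negative degree for every polarization, and $\Omega^1_X$ is generically ample. For $L$ sufficiently ample on $A$, the bundle $H=\beta^*L-E$ is very ample. A general curve $C$ cut out by members of $|H|$ meets $E$ transversally in a single point $[v]$. The constant vector field $v$ then gives a non-zero section of $T_X|C$, so $\Omega^1_X|C$ is not ample.
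\end{example}

For the canonical polarization we obtain a statement in which only $n$ appears.

\begin{corollary}
Let $X$ be a projective manifold with $K_X$ ample. Then $\Omega^1_X$ is semi-stable and ample on a general curve cut out by members of $|(n^2+n+4)K_X|$.
\end{corollary}

\begin{proof}
The bundle $H=\frac12(n^2+n+4)K_X$ is globally generated by \cite{AS95}. Since $X$ carries a K\"ahler--Einstein metric, $\Omega^1_X$ is $H$-semi-stable \cite{Ko87}, of positive slope. Apply Corollary \ref{rankn}(1) with all $m_i=2$.
\end{proof}

Two questions are left open by our method.

\begin{problem}
\begin{enumerate}
\item Does Theorem \ref{mainmixed} hold for all $m_i\geq2$ when $n\geq3$?
\item Let $X$ be a manifold of general type, embedded by a complete linear system. Is $\Omega^1_X$ ample on the general linear curve section?
\end{enumerate}
\end{problem}

By Examples \ref{polar} and \ref{theta}, neither completeness nor very ampleness can be omitted from the second question.

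\section{The tangent bundle}

Corollary \ref{rankn} applies to $T_X$ as well. For a projective manifold $X$, Peternell proved that $T_X$ is generically ample if $-K_X$ is big and nef \cite[Theorem 5.4]{Pe11}, \cite{Pe12}. Ou proved that $T_X$ is generically nef if $-K_X$ is nef \cite{Ou23}. These results now take the following form.

\begin{theorem}
Let $X$ be a projective manifold with $-K_X$ nef, and let $C$ be a general curve as in Theorem \ref{main} or Theorem \ref{mainmixed}. Then $T_X|C$ is nef. If $-K_X$ is also big, then $T_X|C$ is ample.
\end{theorem}

In particular, if $K_X\equiv0$, then $T_X$ is semi-stable of degree $0$ on a general intersection of quadrics, for every projective embedding of $X$. For K3 surfaces, the restriction of $T_X$ to curves in non-primitive linear systems was studied earlier by Dutta and Huybrechts \cite{DH22}.

Here too, degree one is not enough.

\begin{example}
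Let $X\subset\bP^{n+1}$ be a smooth quartic, so that $-K_X=\sO_X(n-2)$ is nef, and let $\gamma$ be its Gauss map. A general curve $C$ of type $(\gamma,(1,\ldots,1))$ is the intersection of the polar divisors of $n-1$ general points. The linear span of these points is transversal to $X$, hence it does not meet $C$. As in Example \ref{polar}(1), the points define a subbundle of $T_X|C$, and comparing determinants gives
$$0\to\sO_C(1)^{\oplus(n-1)}\to T_X|C\to\sO_C(-1)\to0.$$
So $T_X|C$ is not nef.
\end{example}

\end{document}
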